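\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[A sharp energy gap for polyharmonic maps]{A sharp energy gap for polyharmonic maps from hyperbolic manifolds in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An existence theorem of He, Jiang and Lin provides an energy minimizing extrinsic $k$-polyharmonic map in every homotopy class of maps $M^{2k}\to N$, provided that $\pi_{2k}(N)=0$. We give a non-existence counterpart for every $k\ge2$. If $M$ is a closed hyperbolic manifold with a spectral gap, then every nonconstant polyharmonic map from $M$ to any closed target has energy at least a constant multiple of the injectivity radius of $M$. Consequently, minimizers can fail to exist in any prescribed finite set of nonzero degrees, even when the target is the round sphere $\Sp^{2k}$. We also construct arithmetic examples which show that the order of the lower bound is optimal.
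\end{abstract}

\maketitle

\section{Introduction}

This note concerns extrinsic polyharmonic maps
$$u:(M^{2k},g)\to N\subset\R^L,\qquad k\ge2,$$
where $N$ is a closed submanifold of a Euclidean space. They are the critical points of an energy with $k$ derivatives, and they are called biharmonic maps when $k=2$. In dimension $2k$ the energy is scale invariant. A minimizing sequence may therefore concentrate at points and leave its homotopy class in the limit.

For harmonic maps of surfaces, which correspond to $k=1$, there are classical results in both directions. Every class contains a minimizer when $\pi_2(N)=0$ \cite{Le,SU,SY}, whereas no harmonic map from a torus to $\Sp^2$ has degree one \cite{EW}. Eells and Lemaire \cite[Problem (8.8)]{EL} raised the corresponding existence problem for higher order energies in the critical dimension. For the extrinsic energy, the existence theorem has been extended to all $k$; see Theorem~\ref{t:hjl}. Here we treat non-existence. In its simplest form our result is the following (Theorem~\ref{t:main} and Corollary~\ref{c:min} are quantitative).

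\begin{thm}[Main theorem, simple version]\label{t:simple}
Let $k\ge2$, let $N\subset\R^L$ be a closed submanifold, and let $\Lambda>0$. There is a closed oriented hyperbolic manifold $M^{2k}$ on which every polyharmonic map into $N$ with energy at most $\Lambda$ is constant.

Moreover, for every $D\geq 1$ there is such a manifold on which no homotopy class of maps $M\to\Sp^{2k}$ of degree $0<|d|\le D$ contains an energy minimizer.
\end{thm}

The first assertion covers all critical points, stable or not, and the threshold $\Lambda$ is arbitrary. In particular it may lie far above the energy of a single bubble. An $\varepsilon$-regularity argument alone gives a gap only below that energy.

We now fix the setting. Write $A=-\Delta_g$ and define
\begin{equation}
\E[u]=\int_M\ang{A^ku,u}\,dV=
\begin{cases}\int_M|\Delta^{k/2}u|^2\,dV,&k\text{ even},\\[2pt]
\int_M|\nabla\Delta^{(k-1)/2}u|^2\,dV,&k\text{ odd}.\end{cases}
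\end{equation}
A smooth map $u$ into $N$ is \emph{polyharmonic} if it solves the Euler--Lagrange equation
\begin{equation}\label{el}
A^ku\perp T_uN .
\end{equation}
Let $\Pi$ be the nearest point projection onto $N$, so that $d\Pi(u)$ is the orthogonal projection onto $T_uN$. Applying $A^k$ to the identity $u=\Pi(u)$ turns \eqref{el} into
\begin{equation}\label{eq}
A^ku=\sum a(u)(\nabla^{i_1}u,\dots,\nabla^{i_l}u),\qquad l\ge2,\quad i_j\ge1,\quad i_1+\dots+i_l=2k.
\end{equation}
The sum is finite, and the coefficients $a$ are derivatives of $\Pi$ contracted with the metric. We work with smooth maps throughout; for the smoothness of weak solutions in this dimension see \cite{CWY,Wa1,GS}. We shall also use the conformally invariant energy
\begin{equation}
\F[u;\Omega]=\int_\Omega|\nabla u|^{2k}\,dV,\qquad \F[u]=\F[u;M].
\end{equation}

The existence theorem mentioned above is due to Wang \cite{Wa2} for $k=2$, and to He, Jiang and Lin in general.

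\begin{thm}[Wang, He--Jiang--Lin]{\rm\cite[Theorem 1.1]{HJL}}\label{t:hjl}
Let $M^{2k}$ and $N\subset\R^L$ be closed, and suppose that $\pi_{2k}(N)=0$. Then every free homotopy class of maps $M\to N$ contains a smooth polyharmonic map that minimizes $\E$ in that class.
\end{thm}

\begin{rem}
When $\pi_{2k}(N)\ne0$, the proof in \cite{HJL} yields either a minimizer or a nonconstant bubble $\R^{2k}\to N$. Gastel and Nerf \cite{GN} showed, for the conformally invariant problem, that the classes which contain minimizers generate all others, in the spirit of \cite{SU}. Neither result decides whether a given class on a given domain is attained.
\end{rem}

Our approach rests on three properties of the hyperbolic space $\Hy^{2k}$.
\begin{enumerate}
\item The operator $A^k$ is a combination of conformally covariant operators of orders $0,2,\dots,2k$, and all the coefficients are positive.
\item Each of the lower order operators contributes with the same sign to the Pohozaev identity for a conformal vector field of size $e^r$.
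\item The spectrum of $A$ lies in $[(k-\frac12)^2,\infty)$. Away from bubbles, this makes the $L^2$ mass of a solution on spherical shells vary at least as fast as $e^{\pm2r}$, which beats the weight in (2).
\end{enumerate}

We can now give the precise statement. We denote by $\lambda_1(M)$ the first nonzero eigenvalue of $A$ and by $\inj(M)$ the injectivity radius. Hyperbolic manifolds are connected and have curvature $-1$.

\begin{thm}[Energy gap]\label{t:main}
Let $k\ge2$ and $\delta>0$, and let $N\subset\R^L$ be a closed submanifold. There is $c=c(k,N,\delta)>0$ with the following property. If $M^{2k}$ is a closed hyperbolic manifold with
\begin{equation}\label{hyp}
\lambda_1(M)\ge\delta\quad\text{and}\quad\inj(M)\ge10,
\end{equation}
then every nonconstant polyharmonic map $u:M\to N$ satisfies
\begin{equation}\label{gap}
\F[u]\ge c\,\inj(M)\quad\text{and}\quad\E[u]\ge c\,\inj(M).
\end{equation}
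\end{thm}

\begin{cor}[Non-existence of minimizers]\label{c:min}
Let $\alpha:\Sp^{2k}\to N$ be a smooth map. There is $c'=c'(k,N,\delta,\alpha)>0$ with the following property. Let $M$ be as in Theorem~\ref{t:main} and oriented, and let $d\in\Z$ satisfy
$$|d|\le c'\inj(M)\quad\text{and}\quad d\,\alpha_*[\Sp^{2k}]\ne0\ \text{ in }H_{2k}(N;\Z).$$
Let $\sigma_d:M\to\Sp^{2k}$ have degree $d$. Then $\E$ does not attain its infimum in the homotopy class of $\alpha\circ\sigma_d$.
\end{cor}

Thus the conclusion of Theorem~\ref{t:hjl} fails, on suitable domains, for \emph{every} target whose Hurewicz homomorphism is nonzero in degree $2k$.

The mechanism behind \eqref{gap} can be described as follows. The conformally invariant part of the energy does not change when a cluster of bubbles is contracted. On a hyperbolic manifold the rest of the energy is positive, and it strictly decreases under contraction. An isolated cluster therefore cannot be in equilibrium: it must be held open by more energy a bounded distance further out. That energy needs the same support in turn. The resulting chain continues until it wraps around $M$, and so it has at least $c\inj(M)$ links.

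\begin{rem}
The problem in \cite{EL} is posed for intrinsic energies. Like \cite{HJL}, we treat only the extrinsic one. We also stress that Corollary~\ref{c:min} is weaker than the theorem of Eells and Wood in one respect: it does not exclude non-minimizing polyharmonic maps of large energy in the classes considered.
\end{rem}

\begin{rem}
The use of a conformal vector field to prove non-existence goes back to Pohozaev \cite{Po}; see also Lemaire's theorem on harmonic maps of the disc \cite{Le}. The weighted estimate in Lemma~\ref{l:agmon} is Agmon's \cite{Ag}. A two-dimensional precedent for \eqref{gap} is the inequality of Yang and Yau \cite{YY}, which bounds the degree of a holomorphic map to $\Sp^2$ from below in terms of $\lambda_1$ and the area.
\end{rem}

\subsection{Optimality}
In view of the Yang--Yau inequality, one might expect a lower bound proportional to the volume of $M$. This is false, and the injectivity radius gives the correct order.

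\begin{thm}\label{t:sharp}
Let $k\ge2$ and let $N=\mathrm{SU}(k+1)$, with any embedding in $\R^L$. There are closed hyperbolic manifolds $M_n^{2k}$, with $\inf_n\lambda_1(M_n)>0$ and $\inj(M_n)\to\infty$, such that
$$\inf\{\E[u]:\ u:M_n\to N\text{ polyharmonic and nonconstant}\}$$
is bounded above and below by constant multiples of $\inj(M_n)$, and also of $\log\vol(M_n)$.
\end{thm}

This is proved in Section~\ref{s:arith}, where we also show that the assumption on $\lambda_1$ cannot be dropped.

\section{Proof of the energy gap for polyharmonic maps}

Constants $C,c>0$ depend only on $k$ and $N$ unless stated otherwise, and $\|\cdot\|$ denotes the $L^2$ norm. We begin with a standard small energy estimate, proved by the usual point selection argument.

\begin{lem}\label{l:eps}
For every $\eta\in(0,1)$ there is $\varepsilon>0$ with the following property. If $u$ is polyharmonic on a ball $B(x,2)\subset\Hy^{2k}$ and $\F[u;B(x,2)]\le\varepsilon$, then
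\begin{equation}\label{reg}
\sum_{i=1}^{2k-1}|\nabla^iu|\le\eta
\end{equation}
on $B(x,1)$.
\end{lem}

\begin{proof}
Set $\Theta=\sum_{i=1}^{2k-1}|\nabla^iu|^{1/i}$. The right-hand side of \eqref{eq} is at most $C\Theta^{2k}$. By interior $L^p$ estimates, a bound for $\Theta$ on a ball therefore gives a bound for $u$ in $C^{2k-1,1/2}$ on any smaller ball. This is uniform over metrics of constant curvature in $[-1,0]$.

Let $u_n$ be solutions with $\F[u_n;B(x,2)]\to0$. Let $\mu_n$ be the maximum of $(\frac32-d(x,y))\Theta_n(y)$ over $d(x,y)\le\frac32$, attained at $y_n$. Suppose that $\mu_n\to\infty$ along a subsequence, and multiply the metric by $\Theta_n(y_n)^2$. This preserves \eqref{eq} and $\F$. In the new metric, $\Theta_n(y_n)=1$ and $\Theta_n\le2$ on $B(y_n,\mu_n/2)$. A subsequence then converges in $C^{2k-1}_{\rm loc}$, and the limit is constant because $\F\to0$. This contradicts $\Theta_n(y_n)=1$.

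Hence $\Theta_n$ is bounded on $B(x,\frac54)$. The same compactness argument, without rescaling, shows that $\Theta_n\to0$ uniformly on $B(x,1)$.
\end{proof}

Every term in \eqref{eq} contains at least two differentiated factors. Thus, for any $p\in\R^L$, the function $v=u-p$ solves a linear system
\begin{equation}\label{lin}
A^kv=Vv,\qquad V=\sum_{i=1}^{2k-1}b_i\nabla^i,\qquad |b_i|\le C\eta,
\end{equation}
on the set where \eqref{reg} holds. Note that $V$ has no term of order zero. If \eqref{reg} holds on $B(x,1)$, interior $L^2$ estimates give
\begin{equation}\label{int}
\|v\|_{H^{2k}(B(x,1/2))}\le C\|v\|_{L^2(B(x,1))}.
\end{equation}

Next we prove two linear inequalities on $\Hy^{2k}$. Fix an origin, let $r$ be the distance from it, and put $B_s=\{r<s\}$. The conformal vector field we use is
$$X=\operatorname{grad}(\cosh r)=\sinh r\,\partial_r.$$

\begin{lem}[Pohozaev inequality]\label{l:poh}
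Let $k\ge2$. For all $w\in C_c^\infty(\Hy^{2k};\R^L)$,
\begin{equation}\label{poh}
-\int\ang{A^kw,Xw}\,dV\ \ge\ k\big(k(k-1)\big)^k\int\cosh r\,|w|^2\,dV .
\end{equation}
\end{lem}

\begin{proof}
We use the half-space model. Let $y>0$ be the last coordinate, and let $\Delta_0$, $\nabla_0$ and $dx$ be the Euclidean Laplacian, gradient and measure. Then
$$A=-y^2\Delta_0+(2k-2)y\partial_y,\qquad dV=y^{-2k}dx.$$
Set $a_j=(k+j)(k-1-j)$, $P_0=1$ and $P_{j+1}=(A-a_j)P_j$. These are the conformally covariant operators of \cite{GJMS}, in their factorized form \cite{Go}. Their covariance reads
\begin{equation}\label{cov}
P_jw=y^{k+j}(-\Delta_0)^j\big(y^{j-k}w\big).
\end{equation}
For completeness, \eqref{cov} follows by induction on $j$ from the two identities
\begin{align*}
(A-a_j)(y^{k+j}F)&=y^{k+j+1}\big(-y\Delta_0-2(j+1)\partial_y\big)F,\\
(-\Delta_0)^{j+1}(yz)&=\big(-y\Delta_0-2(j+1)\partial_y\big)(-\Delta_0)^jz .
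\end{align*}
Since $AP_j=P_{j+1}+a_jP_j$ and $a_j\ge0$ for $j\le k-1$, we have
\begin{equation}\label{newton}
A^k=\sum_{j=0}^kh_jP_j,\qquad h_j\ge0,\qquad h_0=a_0^k=\big(k(k-1)\big)^k .
\end{equation}

We first take the weight $f=1/y$, whose hyperbolic gradient is $X_f=-\partial_y$. Write $z=y^{j-k}w$ and $\zeta=z/y$. By \eqref{cov},
\begin{align*}
-\int\ang{P_jw,X_fw}\,dV
&=\int\ang{(-\Delta_0)^jz,\partial_yz}\,dx+(k-j)\int\ang{(-\Delta_0)^j(y\zeta),\zeta}\,dx\\
&=(k-j)\int y\,|\nabla_0^j\zeta|^2\,dx .
\end{align*}
Here the first integral vanishes by translation invariance. For the second we used that, when $j\ge1$,
$$\ang{\nabla_0^j(y\zeta),\nabla_0^j\zeta}=y|\nabla_0^j\zeta|^2+\tfrac j2\,\partial_y|\nabla_0^{j-1}\zeta|^2.$$
So every term of \eqref{newton} makes a nonnegative contribution. Keeping only $j=0$, we find
\begin{equation}\label{pohf}
-\int\ang{A^kw,X_fw}\,dV\ge kh_0\int f|w|^2\,dV .
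\end{equation}

Place the origin on $\{y=1\}$ and use geodesic polar coordinates $(r,\theta)$ about it. Then $f=\cosh r-\sinh r\,(\theta\cdot\xi)$ for some unit vector $\xi$. By rotation invariance, \eqref{pohf} holds for every unit vector $\xi$. Both sides are linear in $f$, so averaging over $\xi$ gives \eqref{poh}.
\end{proof}

\begin{lem}[Agmon estimate]\label{l:agmon}
Let $k\ge2$, and let $\psi:\Hy^{2k}\to\R$ be $1$-Lipschitz. For all $w\in C_c^\infty(\Hy^{2k};\R^L)$,
$$\sum_{i=0}^{2k}\|e^\psi\nabla^iw\|\le C\|e^\psi A^kw\| .$$
\end{lem}

\begin{proof}
The spectrum of $A$ is bounded below by $(k-\frac12)^2\ge\frac94$ \cite{McK}. Hence
$$\int e^{2\psi}\ang{Aw,w}\,dV=\|\nabla(e^\psi w)\|^2-\big\||\nabla\psi|\,e^\psi w\big\|^2\ge\tfrac54\|e^\psi w\|^2 .$$
It follows that $\|e^\psi w\|\le\|e^\psi Aw\|$, and by iteration that $\|e^\psi w\|\le\|e^\psi A^kw\|$. The derivatives are now controlled by interior estimates on unit balls, on each of which $e^\psi$ is comparable to a constant.
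\end{proof}

Theorem~\ref{t:main} will be deduced from the following growth estimate. It says that a polyharmonic map must grow exponentially in $L^2$, except across a number of shells bounded by its energy.

\begin{lem}[Key lemma]\label{l:key}
Let $R\ge1$, let $u:B_R\to N$ be polyharmonic on $B_R\subset\Hy^{2k}$, and let $p\in\R^L$. Then
\begin{equation}\label{key}
\int_{B_R}|u-p|^2\,dV\ \ge\ \exp\Big(\frac R4-C\big(1+\F[u;B_R]\big)\Big)\int_{B_1}|u-p|^2\,dV .
\end{equation}
\end{lem}

\begin{proof}
Put $v=u-p$ and
$$G(s)=\int_{B_s}\cosh r\,|v|^2\,dV,\qquad m(s)=\int_{|r-s|<2}|v|^2\,dV .$$
Let $\eta$ be small and $T\ge2$ large, both to be fixed below, and let $\varepsilon$ be given by Lemma~\ref{l:eps}. Consider a shell
$$\Omega=\{|r-s|<T+4\}\subset B_R,\qquad s\ge T+5,$$
and call it \emph{good} if $\F[u;\Omega]\le\varepsilon$. We claim that, for a good shell,
\begin{equation}\label{claim}
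G(s+T+2)\ge c\,e^{3T}G(s),
\end{equation}
with $c$ independent of $T$ and $s$. By Lemma~\ref{l:eps}, we may use \eqref{lin} on $\{|r-s|\le T+2\}$, and \eqref{int} at every point with $|r-s|\le T+1$.

First let $\chi(r)$ be a cutoff equal to $1$ on $B_s$ and supported in $B_{s+1}$. The vector $Xv=du(X)$ is tangent to $N$, so $\ang{A^kv,Xv}=0$ pointwise by \eqref{el}. No smallness is needed for this, so it holds in all of $B_s$. Therefore $\ang{A^k(\chi v),X(\chi v)}$ is supported in $\{s\le r\le s+1\}$, where $|X|\le e^{s+1}$. Lemma~\ref{l:poh} and \eqref{int} give
\begin{equation}\label{one}
G(s)\le Ce^s\,m(s).
\end{equation}

Next let $\tilde\chi(r)$ be a cutoff equal to $1$ for $|r-s|\le T$ and supported in $|r-s|<T+1$. Set $w=\tilde\chi v$ and $\psi=-|r-s|$. By \eqref{lin},
$$A^kw=Vw+F,\qquad F=[A^k-V,\tilde\chi]v .$$
The function $F$ is supported in $\{T\le|r-s|\le T+1\}$, so \eqref{int} gives
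$$\|e^\psi F\|^2\le Ce^{-2T}\big(m(s-T)+m(s+T)\big).$$
We apply Lemma~\ref{l:agmon} to $w$, and fix $\eta$ so small that the term $Vw$ is absorbed. The result is
\begin{equation}\label{two}
m(s)\le Ce^{-2T}\big(m(s-T)+m(s+T)\big).
\end{equation}

From the definition of $G$,
$$e^sm(s-T)\le Ce^TG(s),\qquad e^sm(s+T)\le Ce^{-T}G(s+T+2).$$
Combining these bounds with \eqref{one} and \eqref{two}, we obtain
$$G(s)\le Ce^{-T}G(s)+Ce^{-3T}G(s+T+2).$$
For large $T$ this proves \eqref{claim}.

Let $\ell=2T+8$ be the width of the shell, and fix $T$ so large that also $ce^{3T}\ge e^{5\ell/4}$. The region $\{1<r<R\}$ contains at least $(R-1)/\ell-1$ consecutive disjoint shells of width $\ell$. At most $\F[u;B_R]/\varepsilon$ of them fail to be good. The function $G$ is nondecreasing, and by \eqref{claim} it grows by a factor of at least $e^{5\ell/4}$ across each good shell. Hence
$$G(R)\ge\exp\Big(\frac{5R}4-C\big(1+\F[u;B_R]\big)\Big)G(1).$$
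Since $1\le\cosh r\le e^R$ on $B_R$, this implies \eqref{key}.
\end{proof}

Letting $R\to\infty$, with an arbitrary choice of origin, we obtain a Liouville theorem.

\begin{cor}
Let $k\ge2$. If $u:\Hy^{2k}\to N$ is polyharmonic, $\F[u]<\infty$, and $u-p\in L^2$ for some $p$, then $u\equiv p$.
\end{cor}

To pass to closed manifolds, it remains to find a unit ball that carries a definite share of the $L^2$ oscillation of $u$. This is where the spectral gap is used.

\begin{proof}[Proof of Theorem~\ref{t:main}]
In this proof constants may also depend on $\delta$. A bar denotes the mean over $M$, and we set $v=u-\bar u\not\equiv0$. Interior estimates on unit balls, together with $\lambda_1(M)\ge\delta$, give
\begin{equation}\label{glob}
\|w-\bar w\|_{H^{2k}(M)}\le C\|A^kw\|\quad\text{for all smooth }w,\qquad\|v\|_{H^k(M)}^2\le C\E[u].
\end{equation}

Let $\eta$ be small, let $\varepsilon$ be given by Lemma~\ref{l:eps}, and define
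$$Z=\{x\in M:\ \F[u;B(x,2)]>\varepsilon\},\qquad Z_j=\{x:\ d(x,Z)<j\}.$$
Then \eqref{reg} and \eqref{lin} hold outside $Z$. Choose a cutoff $\chi$, with uniformly bounded derivatives, that vanishes on $Z_1$ and equals $1$ outside $Z_3$. As before, $w=\chi v$ satisfies
$$A^kw=Vw+F,\qquad\|F\|\le C\|v\|_{L^2(Z_4)},$$
by \eqref{int}. Since $V$ annihilates constants, $\|Vw\|\le C\eta\|w-\bar w\|_{H^{2k}}$. We fix $\eta$ so that this term is absorbed in \eqref{glob}, and conclude that $\|w-\bar w\|\le C\|v\|_{L^2(Z_4)}$.

Because $\bar v=0$, the difference $v-(w-\bar w)$ equals $(1-\chi)v$ minus its mean. Therefore
\begin{equation}\label{loc}
\|v\|\le C\|v\|_{L^2(Z_4)} .
\end{equation}
In particular $Z$ is not empty, and so $\F[u]>\varepsilon$.

A maximal $4$-separated subset of $Z$ has at most $\F[u]/\varepsilon$ points. Hence $Z_4$ is covered by at most $C\F[u]$ unit balls. By \eqref{loc}, one of them, say $B(x_0,1)$, satisfies
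$$\int_{B(x_0,1)}|v|^2\,dV\ge\frac{c}{\F[u]}\|v\|^2 .$$
For $R=\inj(M)$, the ball $B(x_0,R)$ is isometric to $B_R\subset\Hy^{2k}$. Lemma~\ref{l:key} with $p=\bar u$ now gives
$$\|v\|^2\ge\exp\Big(\frac R4-C\big(1+\F[u]\big)\Big)\frac c{\F[u]}\|v\|^2 .$$
Since $v\not\equiv0$ and $\F[u]>\varepsilon$, it follows that $R\le C\F[u]$. This is the first bound in \eqref{gap}.

For the second, the Gagliardo--Nirenberg inequality on a unit ball $B$ gives
$$\int_B|\nabla v|^{2k}\,dV\le C\|v\|_{L^\infty}^{2k-2}\|v\|_{H^k(B)}^2.$$
We have $|v|\le\operatorname{diam}N$. Summing over a cover of bounded overlap and using \eqref{glob}, we get $\F[u]\le C\E[u]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:min}]
Fix a smooth map $\Hy^{2k}\to\Sp^{2k}$ of degree one that is constant outside a compact subset of $B_1$. Let $\E_0>0$ be an upper bound for the energy of its composition with $\alpha$.

If $c'\le\frac12$, then $M$ contains $|d|$ disjoint unit balls. Place a copy of the fixed map in each of them, reflected if $d<0$. By Hopf's theorem the resulting map $M\to\Sp^{2k}$ is homotopic to $\sigma_d$. Thus the infimum of $\E$ in the class of $\alpha\circ\sigma_d$ is at most $|d|\E_0$. If also $c'<c/\E_0$, with $c$ as in \eqref{gap}, this is less than $c\inj(M)$.

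A minimizer would be polyharmonic. It would also be nonconstant, since it sends $[M]$ to $d\,\alpha_*[\Sp^{2k}]\ne0$. This contradicts Theorem~\ref{t:main}.
\end{proof}

\section{Arithmetic examples and optimality of the gap}\label{s:arith}

Manifolds that satisfy \eqref{hyp} with a fixed $\delta$ and arbitrarily large injectivity radius are supplied by congruence covers. The facts we need are well known.

\begin{prop}\label{p:tower}
Let $k\ge2$ and let $p\ge k$ be an odd prime. There are constants $\delta,C>0$ and closed oriented hyperbolic manifolds $M_n^{2k}$ such that $\inj(M_n)\to\infty$ and
$$\lambda_1(M_n)\ge\delta,\qquad\operatorname{diam}(M_n)\le C\log\vol(M_n)\le C^2\inj(M_n),\qquad H_1(M_n;\Z/p)\ne0 .$$
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of matrices over $\Z[\sqrt2]$ that lie in the identity component of the orthogonal group of
$$-\sqrt2\,x_0^2+x_1^2+\dots+x_{2k}^2.$$
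The Galois conjugate form is definite, so $\Gamma$ is a cocompact lattice \cite{MT}. Let $\Gamma(q)$ be the principal congruence subgroup of level $q\in\mathbb N$. Its index is at most $q^{2(2k+1)^2}$.

Let $1\ne\gamma\in\Gamma(q)$. Some entry of $\gamma-1$ is a nonzero element of $q\Z[\sqrt2]$, and so has norm at least $q^2$ in absolute value. Its Galois conjugate is bounded, so the entry itself has size at least $cq^2$. Thus $\gamma$ moves a fixed base point by at least $2\log q-C$. Since $\Gamma(q)$ is normal and $\Gamma$ is cocompact, the same holds at every point, with a larger $C$. For large $q$, the quotient $M(q)=\Gamma(q)\backslash\Hy^{2k}$ is therefore a manifold with
$$\inj M(q)\ge\log q-C\ge c\log\vol M(q).$$

By the theorem of Burger and Sarnak \cite{BS}, $\lambda_1(M(q))$ is bounded below independently of $q$. Buser's inequality \cite{Bu} then bounds the Cheeger constant from below. Hence balls grow exponentially until they contain half of the volume, which gives the diameter bound.

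Finally take $q=p^j$. The map $\gamma\mapsto(\gamma-1)/q \bmod p$ is a homomorphism from $\Gamma(q)$ to a vector space over $\Z/p$, with kernel $\Gamma(pq)$. It is nontrivial for infinitely many $j$, because $\bigcap_j\Gamma(p^j)=\{1\}$. We let $M_n$ run through the corresponding quotients.
\end{proof}

Theorem~\ref{t:simple} follows at once from Proposition~\ref{p:tower}, Theorem~\ref{t:main}, and Corollary~\ref{c:min} with $\alpha$ the identity map. To see that the gap is optimal, we realize the chain described in the introduction by a map concentrated along a short closed geodesic.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $M=M_n$ be as in Proposition~\ref{p:tower}, with $n$ large. There $\log\vol(M)$ and $\inj(M)$ are comparable, since $\inj(M)\le\operatorname{diam}(M)$. The lower bound is Theorem~\ref{t:main}, so we need only the upper bound.

Let $\gamma$ be a shortest loop with nonzero class in $H_1(M;\Z/p)$. The fundamental group is generated by loops of length at most $2\operatorname{diam}(M)+1$. Hence the length $|\gamma|$ is at most $C\inj(M)$.

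The loop $\gamma$ is an isometrically embedded closed geodesic. Indeed, a shortcut between two of its points would split it into two shorter loops, one of which would have nonzero class. As $\inj(M)\ge10$, the tube of radius $1$ about $\gamma$ is embedded. Its normal bundle is oriented, so it has a framing whose derivatives are bounded uniformly in $n$; one obtains it by unwinding the holonomy at a constant rate along $\gamma$.

Use this framing and a fixed smooth map to send each normal disc onto $\Sp^{2k-1}$ with degree one. We obtain a map $\tau:M\to\Sp^{2k-1}$ that is constant outside the tube and has uniformly bounded derivatives. It pulls back the generator of $H^{2k-1}(\Sp^{2k-1};\Z)$ to the Poincar\'e dual of $\pm[\gamma]$.

We now use Bott's results \cite{Bo1,Bo2} on $N=\mathrm{SU}(k+1)$. We have $\pi_{2k}(N)=0$ and $\pi_{2k-1}(N)=\Z$. A generator $\beta:\Sp^{2k-1}\to N$ pulls back the primitive generator of $H^{2k-1}(N;\Z)$ to $\pm(k-1)!$ times a generator. Since $p\nmid(k-1)!$, the map $\beta\circ\tau$ is nonzero on cohomology mod $p$, and so is not null-homotopic. Moreover
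$$\E[\beta\circ\tau]\le C|\gamma|\le C\inj(M).$$
By Theorem~\ref{t:hjl}, the class of $\beta\circ\tau$ contains a minimizer. It is a nonconstant polyharmonic map with energy at most $C\inj(M)$.
\end{proof}

\begin{rem}
Theorem~\ref{t:main} is false without the assumption on $\lambda_1$. By Millson's theorem \cite{Mi}, and after passing to a further cover, there is a closed hyperbolic manifold $M^{2k}$ with $b_1(M)>0$ and injectivity radius as large as we wish. Choose a smooth map $f:M\to\R/\Z$ that is surjective on $\pi_1$, and let $\tilde f:M^{(j)}\to\R/j\Z$ be its lift to the associated $j$-fold cyclic cover. The essential map $e^{2\pi i\tilde f/j}:M^{(j)}\to\Sp^1$ has derivatives of size $O(1/j)$, and hence energy $O(1/j)$. Theorem~\ref{t:hjl} then gives nonconstant polyharmonic maps into $\Sp^1$ with energy $O(1/j)$, although $\inj(M^{(j)})\ge\inj(M)$.
\end{rem}

To summarize, on congruence covers a nonconstant polyharmonic map into any fixed closed target has energy at least of order $\log\vol(M)$, and this order is attained when the target is $\mathrm{SU}(k+1)$. The examples rely on $\pi_{2k-1}(N)\ne0$, which allows topology to hold the chain in place. For $N=\Sp^{2k}$ there is no such constraint. We do not know whether the least energy is then still logarithmic, or whether it grows like a power of the volume.

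\end{document}
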